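# The Maslov phase of a quantized torus from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manoliu proved that the Blattner–Kostant–Sternberg (BKS) operators between the real-polarized quantizations of a symplectic torus are unitary, and that they compose up to the factor $e^{-\pi i\tau/4}$, where $\tau$ is the Maslov–Kashiwara index. We give a short, self-contained proof. Gaussian smoothing maps all the quantizations into one space, and a single absolutely convergent integral gives both unitarity and the phase. The proof uses no Gauss sums, Poisson summation or representation theory, and it treats transverse and non-transverse polarizations together.

## 1. The theorem

Let $(V,\Omega)$ be a real symplectic vector space of dimension $2g$. Let $Z\subset V$ be a lattice with $\Omega(Z,Z)\subset\mathbb Z$, and put $T=V/Z$. Fix $\epsilon:Z\to U(1)$ with
$$\epsilon(w+w')=\epsilon(w)\epsilon(w')e^{\pi i\Omega(w,w')}.$$
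The setting of Manoliu [M] is the case $\Omega=k\omega$ and $\epsilon=1$, with $k$ even and $Z$ self-dual for $\omega$. We recall the definitions of [M, §§3–4], written on the universal cover. Inner products are antilinear in the first variable.

A *section* of the prequantum bundle is a function on $V$, or on a $Z$-invariant subset, such that
$$f(x+w)=j_w(x)f(x)\quad(w\in Z),\qquad\text{where } j_w(x)=\epsilon(w)e^{\pi i\Omega(w,x)}.\tag{1}$$
A *polarization* is a rational Lagrangian $L\subset V$, that is, one spanned by $L\cap Z$. The prequantum connection is $\nabla_vf=\partial_vf-\pi i\,\Omega(x,v)f$. So $f$ is parallel along $L$ when
$$f(x+l)=e^{\pi i\Omega(x,l)}f(x)\qquad(l\in L).\tag{2}$$
Conditions (1) and (2) agree on $L\cap Z$ exactly when $x$ lies in the *Bohr–Sommerfeld set*
$$S_L=\{x\in V:\ e^{2\pi i\Omega(x,w)}=\epsilon(w)\text{ for all }w\in L\cap Z\}.$$
The space $\mathcal H_L$ consists of the tensors $f\otimes\mu$, where $f:S_L\to\mathbb C$ satisfies (1) and (2), and $\mu$ is a half-density on the vector space $L$. It has one dimension for each leaf in $S_L/Z$.

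Given polarizations $L_1,L_2$, write $S_a=S_{L_a}$ and $M=L_1\cap L_2$. Choose a basis $W$ of $M$. Extend it to bases $U_a=(E_a,W)$ of $L_a$ with $\Omega(E_{2i},E_{1j})=\delta_{ij}$. The *BKS pairing* is
$$\langle\!\langle f_2\otimes\mu_2,\ f_1\otimes\mu_1\rangle\!\rangle=\overline{\mu_2(U_2)}\,\mu_1(U_1)\int_{(S_1\cap S_2)/Z}\overline{f_2(p)}f_1(p)\,d_Wp.\tag{3}$$
Here $d_Wp$ is the Lebesgue measure on translates of $M$ for which $W$ spans unit volume. It is counting measure if $M=0$. The value does not depend on the bases.

For $L_1=L_2=L$, formula (3) is the inner product of $\mathcal H_L$. In general it defines the *BKS operator* $F_{21}=F_{L_2,L_1}:\mathcal H_{L_1}\to\mathcal H_{L_2}$ by $\langle\psi_2,F_{21}\psi_1\rangle=\langle\!\langle\psi_2,\psi_1\rangle\!\rangle$.

The *Maslov–Kashiwara index* $\tau(L_1,L_2,L_3)$ is the signature of the quadratic form $\Omega(x_1,x_2)+\Omega(x_2,x_3)+\Omega(x_3,x_1)$ on $L_1\oplus L_2\oplus L_3$.

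**Theorem.** *For any polarizations $L_1,L_2,L_3$, the BKS operators are unitary and*
$$F_{13}F_{32}F_{21}=e^{-\frac{\pi i}{4}\tau(L_1,L_2,L_3)}\,I.$$

This contains the main theorem of [M] (Theorem 6.5, together with the unitarity theorem of §4). In Section 4 we also deduce both ways of removing the phase, and the resulting representations of the integer metaplectic group.

## 2. Previous proofs, and what is new

I know of three earlier approaches.

1. **Explicit matrices.** Manoliu [M] computes $F_{21}$ in adapted integral bases, separately for transverse and non-transverse pairs. She multiplies three such matrices using the reciprocity law for multidimensional Gauss sums, again in two cases. The general case then follows from the cocycle identity for $\tau$. Recent work on toral Chern–Simons theory [Ga] refers to her construction.

2. **Heisenberg groups.** Once the operators are shown to intertwine irreducible representations of a Heisenberg group, the triple product is a scalar [M, §5]. The scalar must still be found. This requires either a Gauss sum evaluation or a comparison with the corresponding theorem for vector spaces. See [LV] and [P, Ch. 4] for this circle of ideas.

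3. **Degeneration of Kähler polarizations.** Baier, Mourão and Nunes [BMN] prove unitarity and transitivity of the half-form pairing at every level, for all nonnegative invariant polarizations. Real polarizations enter as boundary points of the Siegel disc. They use the Weil–Brezin expansion and the Weil representation on tempered distributions.

The proof below rests on one identity,
$$B_{L_2}^*B_{L_1}=e^{\frac{\pi i}{4}\eta(L_1,L_2)}F_{21},$$
where $B_L$ is Gaussian smoothing and $\eta$ is an explicit sum of angles. **The contribution is a direct proof of this exact identity for an arbitrary pair of polarizations, and the resulting proof of the theorem.**

Besides linear algebra and Fubini's theorem, we use only Bessel's inequality, the vanishing of the integral of a nontrivial character, and
$$\int_{\mathbb R}e^{-\pi ct^2+2\pi bt}\,dt=c^{-1/2}e^{\pi b^2/c}\qquad(\operatorname{Re}c>0,\ \text{principal branch}).\tag{G}$$
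None of the tools listed in 1–3 is needed, and there are no limiting arguments or oscillatory integrals. The sign of the quadratic Gauss sum comes out as a consequence (Section 4.3).

Several ingredients are known.

- The smoothing kernel is Bargmann's [B].
- Applying such a kernel to Bohr–Sommerfeld leaves is the construction of Borthwick, Paul and Uribe [BPU]. They computed the resulting inner products asymptotically for large level.
- For one fibration of an abelian variety, that construction produces theta functions. See Tyurin [T] and Nohara [N, Prop. 3.24].
- Comparing real polarizations through a complex one is a familiar idea [KW, BMN].
- Lemma 1 and the angle formula (4) are classical linear algebra; compare [CLM].

We prove everything that the theorem requires.

## 3. Proof of the theorem

### 3.1. Coordinates

**Lemma 1.** *There is a real-linear identification $V=\mathbb C^g$, with $\Omega(x,y)=\operatorname{Im}\sum_j\bar x_jy_j$, in which each $L_a$ $(a=1,2,3)$ is a product $\ell_{a1}\times\dots\times\ell_{ag}$ of real lines in $\mathbb C$.*

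*Proof.* It suffices to find a symplectic plane $P$ containing a nonzero vector $l_a$ of each $L_a$. Indeed, write $V=P\oplus P^\Omega$. The $P$-component of any $x\in L_a$ is $\Omega$-orthogonal to $l_a$, so it is a multiple of $l_a$. Thus $L_a=\mathbb Rl_a\oplus(L_a\cap P^\Omega)$, and we use induction in $P^\Omega$.

Suppose two of the Lagrangians, say $L_1$ and $L_2$, share a vector $x\ne0$. Choose $y$ with $\Omega(x,y)\neq0$, taking $y\in L_3$ if $x\notin L_3$. Let $P=\operatorname{span}(x,y)$.

Otherwise $L_3$ is the graph of an isomorphism $A:L_1\to L_2$. The form $\Omega(x,Ay)$ on $L_1$ is nonzero, and it is symmetric because $L_3$ is isotropic. Choose $x$ with $\Omega(x,Ax)\ne0$, and let $P=\operatorname{span}(x,Ax)$. ∎

Fix these coordinates. They need not respect the lattice. From now on all integrals use Euclidean volume of the appropriate dimension.

For the ordered pair $(L_1,L_2)$, define $\theta_j\in[0,\pi)$ by $\ell_{2j}=e^{i\theta_j}\ell_{1j}$, and put
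$$\eta(L_1,L_2)=\sum_{j:\ \theta_j\neq0}\Bigl(1-\frac{2\theta_j}{\pi}\Bigr).$$
Define $\eta$ in the same way for the other pairs. Then
$$\eta(L_1,L_2)+\eta(L_2,L_3)+\eta(L_3,L_1)=\tau(L_1,L_2,L_3).\tag{4}$$

To prove (4), note that both sides add over the $g$ factors, so we may take $g=1$. Call the three angles $\alpha,\beta,\gamma$; their sum is $n\pi$ for an integer $n$. Using unit vectors $u,\ e^{i\alpha}u,\ e^{i(\alpha+\beta)}u$ on the three lines, the form defining $\tau$ is
$$t_1t_2\sin\alpha+t_2t_3\sin\beta+(-1)^nt_3t_1\sin\gamma.$$
Its $3\times3$ matrix has trace zero. Hence its signature is minus the sign of its determinant $\frac14(-1)^n\sin\alpha\sin\beta\sin\gamma$. If no angle is zero, then $n\in\{1,2\}$ and both sides of (4) equal $3-2n$. If one angle is zero, the other two both vanish or sum to $\pi$, and both sides are $0$.

Identify $f\otimes\mu$ with $f$, using the half-density $\mu$ that equals $1$ on orthonormal bases. In (3), let $U_2$ consist of unit vectors on the lines $\ell_{2j}$, and take
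$$E_{1j}=\frac{e^{i(\pi-\theta_j)}}{\sin\theta_j}\,E_{2j}\qquad(\theta_j\ne0).\tag{5}$$
The definition of the BKS operator becomes
$$\langle f_2,F_{21}f_1\rangle=\prod_{\theta_j\neq0}(\sin\theta_j)^{-1/2}\int_{(S_1\cap S_2)/Z}\overline{f_2}\,f_1.\tag{6}$$

### 3.2. A common space

Put
$$K(x,y)=e^{-\frac\pi2|x-y|^2+\pi i\Omega(y,x)}=\prod_{j=1}^g e^{-\frac\pi2|x_j|^2-\frac\pi2|y_j|^2+\pi x_j\bar y_j}.$$
Then $\overline{K(x,y)}=K(y,x)$, and
$$K(p+u,p+v)=e^{\pi i\Omega(p,u-v)}K(u,v),\tag{7}$$
$$\int_VK(x,y)K(y,x')\,dy=K(x,x').\tag{8}$$
Formula (7) is immediate. Formula (8) follows from $\int_{\mathbb C}e^{-\pi|y|^2+\pi(a\bar y+by)}dy=e^{\pi ab}$, which is (G) applied to $\operatorname{Re}y$ and $\operatorname{Im}y$.

All sums and integrals below converge absolutely, because $|K|$ is Gaussian, the sections are bounded, and the measures on $V$ and $S_L$ are locally finite and $Z$-invariant.

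Let $\Theta$ be the space of continuous sections $\phi$ on $V$ such that $\int_VK(x,y)\phi(y)\,dy=\phi(x)$. Give it the inner product $\int_T\bar\phi\psi$. For $x\in V$ define
$$\kappa_x(y)=\sum_{w\in Z}j_w(x)K(y,x+w)=\sum_{w\in Z}j_w(y-w)K(y-w,x).$$
The two sums agree term by term, by (7). The second is the sum of the translates of $K(\cdot,x)$ under the $Z$-action whose invariants are the sections. So $\kappa_x$ is a section. The first sum and (8) then show that $\kappa_x\in\Theta$. Unfolding the second sum gives
$$\langle\kappa_x,\phi\rangle=\int_VK(x,y)\phi(y)\,dy=\phi(x)\qquad(\phi\in\Theta).\tag{9}$$

**Lemma 2.** *For every polarization $L$, we have $\dim\Theta\le\operatorname{vol}T=\dim\mathcal H_L$.*

*Proof.* Let $\phi_1,\dots,\phi_n\in\Theta$ be orthonormal. By (9) and Bessel's inequality,
$$\sum_{r=1}^n|\phi_r(x)|^2\le\|\kappa_x\|^2=\kappa_x(x)=\sum_{w\in Z}\epsilon(w)\,e^{-\frac\pi2|w|^2}e^{2\pi i\Omega(w,x)}.$$
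Integrate over $T$. Only the term $w=0$ survives, so $n\le\operatorname{vol}T$.

Next let $a$ be the covolume of $L\cap Z$ in $L$. The map $x\mapsto\Omega(x,\cdot)|_L$ is an isometry $V/L\to L^*$. Since $\epsilon$ is a character on $L\cap Z$, this map carries $S_L/L$ onto a translate of the dual lattice of $L\cap Z$, which has covolume $1/a$. The image of $Z$ is a sublattice of that dual lattice, of covolume $(\operatorname{vol}T)/a$. So $S_L/Z$ has exactly $\operatorname{vol}T$ leaves. ∎

Define $B_L:\mathcal H_L\to\Theta$ by
$$B_Lf=2^{-g/4}\int_{S_L/Z}f(y)\,\kappa_y\,dy=2^{-g/4}\int_{S_L}K(\cdot,y)f(y)\,dy.\tag{10}$$
The first integrand is $Z$-periodic and the two integrals agree, because $f(y)\kappa_y=\sum_wf(y+w)K(\cdot,y+w)$. Write $B_a=B_{L_a}$.

### 3.3. The identity

The following lemma holds for any ordered pair chosen from the three polarizations, equal or not.

**Lemma 3.** $B_2^*B_1=e^{\frac{\pi i}4\eta(L_1,L_2)}F_{21}$.

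*Proof.* By (9) and (10),
$$\langle B_2f_2,B_1f_1\rangle=2^{-g/2}\int_{(S_2\times S_1)/Z}\Phi,\qquad\Phi(x,y)=\overline{f_2(x)}\,K(x,y)\,f_1(y),$$
where $Z$ acts diagonally. Divide $S_2\times S_1$ into pieces according to the class of $x-y$ in $V/(L_1+L_2)$. Each piece is a union of connected components. Each is invariant under diagonal translation by $Z$ and by $M=L_1\cap L_2$.

*Nonzero classes contribute nothing.* By (2) and (7),
$$\Phi(x+m,y+m)=e^{2\pi i\Omega(m,x-y)}\Phi(x,y)\qquad(m\in M).$$
We have $M^\Omega=L_1+L_2$. So for a piece with nonzero class there is $m\in M$ with $\Omega(m,x-y)=\frac12$ throughout the piece. Translation by $m$ preserves the measure and changes the sign of $\Phi$. The integral over this piece modulo $Z$ therefore vanishes.

*The zero class factors.* Let $N=\prod_{\theta_j\ne0}\ell_{2j}$ be the orthogonal complement of $M$ in $L_2$, so that $L_1+L_2=N\oplus L_1$. Each point of the remaining piece is uniquely of the form
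$$(x,y)=(p+u,\ p+v),\qquad p\in S_1\cap S_2,\quad u\in N,\quad v\in L_1.$$
Indeed, $x-y=u-v$ determines $u$ and $v$, and then $p=x-u=y-v$ lies in both sets. In these variables $dx\,dy=dp\,du\,dv$, and $Z$ acts on $p$ alone. The phases in (2) and (7) cancel, leaving
$$\Phi(p+u,p+v)=\overline{f_2(p)}f_1(p)\,K(u,v).$$
Hence
$$\langle B_2f_2,B_1f_1\rangle=\Bigl(2^{-g/2}\int_N\int_{L_1}K(u,v)\,dv\,du\Bigr)\int_{(S_1\cap S_2)/Z}\overline{f_2}\,f_1.$$

*The constant.* The bracket is a product of $g$ factors. If $\theta_j=0$, the factor is $2^{-1/2}\int e^{-\pi t^2/2}dt=1$. If $\theta_j=\theta\ne0$, two applications of (G) give the factor
$$\frac1{\sqrt2}\iint e^{-\frac\pi2(s^2+t^2)+\pi st\,e^{i\theta}}\,dt\,ds=\int e^{-\frac\pi2(1-e^{2i\theta})s^2}\,ds=\frac{e^{\frac{\pi i}4(1-2\theta/\pi)}}{\sqrt{\sin\theta}}.$$
Here we used $\frac12(1-e^{2i\theta})=e^{i(\theta-\pi/2)}\sin\theta$, with $|\theta-\pi/2|<\pi/2$. Comparing with (6) proves the lemma. ∎

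### 3.4. Conclusion

For an equal pair, Lemma 3 says $B_a^*B_a=I$. By Lemma 2, the isometry $B_a:\mathcal H_{L_a}\to\Theta$ is onto, so it is unitary. Therefore
$$F_{ba}=e^{-\frac{\pi i}4\eta(L_a,L_b)}B_b^{-1}B_a$$
is unitary. In the product $F_{13}F_{32}F_{21}$ the operators $B_a$ cancel. By (4), the remaining scalar is $e^{-\frac{\pi i}4\tau(L_1,L_2,L_3)}$. ∎

## 4. Consequences

### 4.1. Half-forms

We recall the definitions of [M, §7] in our coordinates. A basis $U$ of a Lagrangian is a complex basis of $\mathbb C^g$. The space of all such bases retracts onto $U(g)$. Its connected double cover, the space of *metalinear frames*, is therefore
$$\{(U,z):z^2=\det U\}.$$
The metalinear group $\{(A,\chi):A\in GL_g(\mathbb R),\ \chi^2=\det A\}$ acts by $(U,z)(A,\chi)=(UA,z\chi)$. The metaplectic group $Mp(V)$ also acts, and because it is connected the two actions commute. In particular, the metalinear action does not depend on the choice of symplectic coordinates.

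A *half-form* on $L$ is a function $\mu$ on the metalinear frames of $L$ with $\mu(\tilde U(A,\chi))=\chi\,\mu(\tilde U)$. To define $\tilde{\mathcal H}_L$ and $\tilde F_{21}$, use half-forms in place of half-densities, and replace the factor before the integral in (3) by
$$e^{-\pi ih/4}\,\overline{\mu_2(\tilde U_2)}\,\mu_1(\tilde U_1),\qquad h=g-\dim M.\tag{11}$$
Here $\tilde U_2$ and $\tilde U_1$ are the endpoints of a lift of the path
$$(E_2\cos t+E_1\sin t,\ W),\qquad 0\le t\le\pi/2.$$
This path is the quarter turn in $(L_1+L_2)/M$ prescribed in [M, §7.2].

The pairing is independent of the bases. A change of bases can alter it only by a locally constant sign. That sign is $+1$ for orthogonal changes, which multiply the whole path by one matrix, and such changes reach every component of the space of choices.

A nontrivial metaplectic structure on $T$ is given by a character $Z\to\{\pm1\}$. Its only effect is to multiply $\epsilon$ by that character, which our setting already allows.

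**Corollary.** *For every metaplectic structure, the operators $\tilde F_{ba}$ are unitary and $\tilde F_{13}\tilde F_{32}\tilde F_{21}=I$.*

*Proof.* Trivialize the half-forms on each $L_a$ by $\mu(U,z)=z$, and use the bases (5). Along the path, the vector with index $j$ stays in the $j$-th factor of $\mathbb C^g$. If $\theta_j\neq0$, it turns through the angle $\pi-\theta_j$, and its length goes from $1$ to $1/\sin\theta_j$. So (11) equals
$$e^{-\pi ih/4}\prod_{\theta_j\ne0}\frac{e^{i(\pi-\theta_j)/2}}{\sqrt{\sin\theta_j}}=e^{\frac{\pi i}4\eta(L_1,L_2)}\prod_{\theta_j\ne0}(\sin\theta_j)^{-1/2}.$$
By (6) and Lemma 3, $\tilde F_{21}=B_2^*B_1=B_2^{-1}B_1$. The same holds for the other pairs. ∎

The metaplectic correction is thus exactly the phase of the Gaussian integral. In [M] the corollary is proved for the trivial metaplectic structure, and stated without the computation for the others.

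### 4.2. The fourfold cover and the metaplectic group

The remaining deductions are formal and follow [M, §§8–9].

Let $\mathrm{Lag}_4$ be the connected fourfold cover of the Lagrangian Grassmannian. The second way of removing the phase is defined using the Leray–Maslov index $\operatorname{ind}:\mathrm{Lag}_4\times\mathrm{Lag}_4\to\mathbb Z/8$. This function is $Mp(V)$-invariant and satisfies [dG]
$$\operatorname{ind}(\tilde L_1,\tilde L_2)+\operatorname{ind}(\tilde L_2,\tilde L_3)+\operatorname{ind}(\tilde L_3,\tilde L_1)\equiv\tau(L_1,L_2,L_3)\pmod 8.$$
By the theorem, the unitary operators $e^{\frac{\pi i}4\operatorname{ind}(\tilde L_1,\tilde L_2)}F_{21}$ compose transitively.

Let $\Gamma\subset Sp(V)$ be the group preserving $Z$ and $\epsilon$. When $\epsilon=1$, it is the full integer symplectic group. Each $b\in\Gamma$ acts by push-forward, giving a unitary map $b:\mathcal H_L\to\mathcal H_{bL}$. These maps preserve the pairing (3). Put $\rho(b)=F_{L,bL}\circ b$. The theorem gives $F_{32}F_{21}=e^{-\frac{\pi i}4\tau(L_1,L_2,L_3)}F_{31}$, and reversing a triple changes the sign of $\tau$. Hence
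$$\rho(b)\rho(b')=F_{L,bL}\,F_{bL,bb'L}\circ bb'=e^{\frac{\pi i}4\tau(L,bL,bb'L)}\rho(bb').$$
So $\rho$ is a projective unitary representation of $\Gamma$ with the Maslov cocycle.

The preimage $\tilde\Gamma\subset Mp(V)$ acts on half-forms and on $\mathrm{Lag}_4$, and it preserves both corrected pairings. The same computation with either corrected family has no phase. Each family therefore gives a unitary representation of $\tilde\Gamma$, which for $\epsilon=1$ is the integer metaplectic group.

### 4.3. A check of signs: the Gauss sum

Take $V=\mathbb R^2$, $Z=\mathbb Z^2$, $\Omega=k\,dx\wedge dy$ with $k>0$ even, and $\epsilon=1$. Let $L_1,L_2,L_3$ be spanned by $(1,0),(1,1),(0,1)$, with half-densities equal to $1$ on these vectors. Then $\tau=1$. Leaves of different polarizations meet once, with weight $k^{-1/2}$ in (3).

For $a=1,3$, let $f_a$ equal $1$ on $L_a$ and vanish on the other leaves. The space $\mathcal H_{L_2}$ has an orthonormal basis indexed by $q \bmod k$, whose $q$-th member is supported on one leaf and equals $1$ at $(q/k,0)$. By (2), this member equals $e^{-\pi iq^2/k}$ at $(0,-q/k)$. The identity $\langle f_3,F_{32}F_{21}f_1\rangle=e^{-\pi i/4}\langle f_3,F_{31}f_1\rangle$ therefore reads
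$$\sum_{q=0}^{k-1}e^{-\pi iq^2/k}=\sqrt k\,e^{-\pi i/4}.$$
This is Gauss's formula, with the correct sign.

## References

[B] V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform I, *Comm. Pure Appl. Math.* 14 (1961).

[BMN] T. Baier, J. M. Mourão and J. P. Nunes, Quantization of abelian varieties: distributional sections and the transition from Kähler to real polarizations, *J. Funct. Anal.* 258 (2010); arXiv:0907.5324.

[BPU] D. Borthwick, T. Paul and A. Uribe, Legendrian distributions with applications to relative Poincaré series, *Invent. Math.* 122 (1995).

[CLM] S. Cappell, R. Lee and E. Miller, On the Maslov index, *Comm. Pure Appl. Math.* 47 (1994).

[dG] M. de Gosson, The structure of $q$-symplectic geometry, *J. Math. Pures Appl.* 71 (1992).

[Ga] D. Galviz, Toral Chern–Simons TQFT via geometric quantization in real polarization, arXiv:2604.01016.

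[KW] W. Kirwin and S. Wu, Geometric quantization, parallel transport and the Fourier transform, *Comm. Math. Phys.* 266 (2006).

[LV] G. Lion and M. Vergne, *The Weil Representation, Maslov Index and Theta Series*, Birkhäuser, 1980.

[M] M. Manoliu, Quantization of symplectic tori in a real polarization, *J. Math. Phys.* 38 (1997); arXiv:dg-ga/9609012. Numbering follows the arXiv version.

[N] Y. Nohara, Lagrangian fibrations and theta functions, arXiv:math/0604330.

[P] A. Polishchuk, *Abelian Varieties, Theta Functions and the Fourier Transform*, Cambridge University Press, 2003.

[T] A. Tyurin, On Bohr–Sommerfeld bases, arXiv:math/9909084.
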